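\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{appendix}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\1}{{\mathbf 1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\LARGE\bf Intensity reweighting for Gibbs point processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:
We show that the $n$-point correlation functions of a non-Poisson point process
with translation invariant pairwise interaction determine its interaction, its
trend and its intensity. Moreover, a pairwise interaction process is
intensity-reweighted moment stationary only if it is Poisson or stationary, even
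when the interaction may vary with location. The results hold at every activity,
for integrable repulsive potentials of any range and for hard core models of
finite range. We classify the multivariate repulsive models that are
intensity-reweighted moment stationary, and obtain versions of orders two and
three for planar Strauss processes. As an application, we prove that an unknown,
spatially varying detection probability is identifiable from the distribution of
the detected points.

\section{Introduction}
\label{S:intro}

Summary statistics for inhomogeneous point patterns treat the intensity and the
interaction between points as separate features. The pattern is reweighted by its
intensity function, and what remains is supposed not to depend on location.
Imposed on the pair correlation function, this requirement is second order
intensity-reweighted stationarity (SOIRS), under which \cite{BMW} defined the
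inhomogeneous $K$-function. Imposed on the correlation functions of all orders, it
is intensity-reweighted moment stationarity (IRMS), which underlies the
inhomogeneous $J$-function of \cite{Lieshout11} and the cross $D$- and
$J$-functions of \cite{CronieLieshout}. Later work on estimation and limit theory
starts from assumptions of the same kind \cite{Shaw,Svane}.

Examples are found among Poisson, Cox and determinantal processes, and by thinning
a stationary process \cite{BMW,LMR,Lieshout11,MollerBook}. Gibbs processes are
absent from this list. Yet they are the standard models for interacting points,
and the $J$-function owes much of its appeal to its simple behaviour for such
models \cite{LieshoutBaddeley}. They are made inhomogeneous by means of a trend
\cite{BaddeleyTurner}, a transformation \cite{JensenNielsen} or local scaling
\cite{Hahn}. Their moments have no closed form, and we know of no result that
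decides whether these models, or any other inhomogeneous pairwise interaction
model, can be IRMS.

In this paper we show that they cannot, for two classes of interactions that
include the Strauss and hard core models. The reason is that, for these processes,
the intensity is itself a function of the correlation functions. No smoothness of
the trend, uniqueness of the Gibbs measure or decay of correlations is needed. The
same fact has a positive consequence. Thinning leaves the correlation functions
unchanged, so the intensity of the complete pattern can be recovered from the
distribution of an incomplete one. In Poisson models this is impossible, which is
the familiar confounding of abundance with sampling effort in presence-only data
\cite{Fithian}. Inference for incompletely observed patterns is considered in
\cite{LundRudemo}.

The closest earlier result is Henderson's theorem \cite{Frommer,Henderson}: the
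intensity and the pair correlation function of a stationary Gibbs process together
determine its pair potential. Its variational proof needs the two processes under
comparison to have the same intensity, which is what we have to prove. In the other
direction, \cite{KLS} constructs processes with prescribed correlation functions
and any sufficiently small intensity, and notes that they are not expected to have
pairwise interactions. Our results on Strauss processes borrow two ideas. One is
the singularity of the pair correlation function at twice the range of interaction,
known for hard discs from \cite{Stillinger}. The other is a recursion for the
intensity of the type used in \cite{MichelenPerkins}.

The plan is as follows. Section~\ref{S:prelim} fixes the notation and the two
classes of models. The uniqueness theorems are stated in Section~\ref{S:unique} and
proved in the appendices. In Section~\ref{S:IRMS}, we apply them to univariate and
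multivariate processes and discuss the weaker SOIRS assumption.
Section~\ref{S:inference} deals with incomplete observation, and
Section~\ref{S:summary} lists what remains open.

\section{Definitions and notations}
\label{S:prelim}

Our point processes live on $S=\R^d\times\M$ and have a simple ground process. The
mark space $\M$ is Polish and carries a finite reference measure $\nu$. A process
is {\em univariate} if $\M$ is a singleton. We write $dx$ for the product of
Lebesgue measure and $\nu$, and $|A|$ for the measure of $A$. Translations,
distances and boundedness refer to the locations, and $B(z,r)$ is a closed ball.
The letters $\eta$ and $\zeta$ denote finite subsets of $S$, and $\#\eta$ is the
cardinality of $\eta$. `Almost all $\eta$' refers to the product measure for each
cardinality. Functions that agree almost everywhere are identified.

\subsection{Product densities}

Let $\rho(\eta)$ be the product density of $Y$ of order $\#\eta$, evaluated at the
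points of $\eta$, and let $\lambda(x)=\rho(\{x\})$ be the intensity function. The
{\em $n$-point correlation functions} $\xi_n$ are defined by
\[
g(\eta):=\frac{\rho(\eta)}{\prod_{x\in\eta}\lambda(x)}
=\sum_{\pi}\prod_{\zeta\in\pi}\xi_{\#\zeta}(\zeta),
\]
where $\pi$ runs through the partitions of $\eta$. Thus $\xi_2,\dots,\xi_n$ and the
restriction of $g$ to sets of at most $n$ points determine each other. Following
\cite{CronieLieshout}, $Y$ is IRMS if $\inf\lambda>0$ and all $\xi_n$ are
translation invariant. It is SOIRS if $\xi_2$ is translation invariant. Independent
thinning with retention probability $p(x)>0$ multiplies $\lambda$ by $p$ and does
not change $g$.

If $\rho(\eta)\le K^{\#\eta}$ for a constant $K$, then for every integrable
$\psi:S\to[0,1]$,
\begin{equation}
\label{e:GF}
\E\prod_{y\in Y}(1-\psi(y))
=1+\sum_{n=1}^\infty\frac{(-1)^n}{n!}\int_{S^n}\rho(\{u_1,\dots,u_n\})
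\prod_{i=1}^n\psi(u_i)\,du_i .
\end{equation}
In particular, the product densities then determine the distribution of $Y$
\cite[Section~9.4]{DVJ2}.

\subsection{Conditional intensities}

A {\em trend} is a bounded measurable function $\beta:S\to(0,\infty)$. An
{\em interaction} is a measurable function $\gamma\geq0$ on the finite sets with at
least two points. It is {\em pairwise} if it equals one on sets with three or more
points, in which case we write $\gamma(x,y)$. Let $\Gamma(\eta)$ be the product of
$\gamma(\zeta)$ over $\zeta\subseteq\eta$. For a locally finite set $\omega$, put
\[
\lambda(\eta;\omega)=\prod_{x\in\eta}\beta(x)
\prod_{\zeta\subseteq\eta\cup\omega,\ \zeta\cap\eta\neq\emptyset}\gamma(\zeta),
\]
so that
$\lambda(\eta\cup\eta';\omega)=\lambda(\eta;\omega)\lambda(\eta';\omega\cup\eta)$.
A {\em Gibbs process} with trend $\beta$ and interaction $\gamma$ is any $Y$ that
satisfies the Georgii--Nguyen--Zessin formula \cite{Georgii,NguyenZessin}
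\begin{equation}
\label{e:GNZ}
\E\sum^{\neq}_{u_1,\dots,u_n\in Y}F(u,Y\setminus u)
=\int_{S^n}\E\left[F(u,Y)\lambda(u;Y)\right]du_1\cdots du_n
\end{equation}
for all measurable $F\geq0$, where $u=\{u_1,\dots,u_n\}$. The case $n=1$ implies
the others. Questions of existence and uniqueness are reviewed in \cite{Dereudre};
our results apply to every solution.

\begin{definition}
\label{D:classes}
A Gibbs process is a {\em soft core process} if its interaction is pairwise, with
$\gamma=e^{-\phi}$ for a symmetric potential $\phi:S^2\to[0,\infty)$ such that
\[
\sup_{y\in S}\int_S\phi(x,y)\,dx<\infty .
\]
It is a {\em hard core process} if it is univariate, $d\geq2$, $\gamma$ is bounded,
and there are $0<h\le R$ with the following properties: $\gamma(\zeta)=1$ when the
diameter of $\zeta$ exceeds $R$, and $\gamma(\zeta)=0$ precisely when $\zeta$ is a
pair of points at distance at most $h$.
\end{definition}

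Neither class requires $\gamma$ to be continuous or translation invariant. Soft core
processes may have infinite range. Hard core processes may be attractive and may
have interactions of any order.

In both classes there is a constant $K_0$ such that almost surely
$\lambda(\eta;Y)\le K_0^{\#\eta}\prod_{x\in\eta}\beta(x)$. Put $K=K_0\sup\beta$. By
(\ref{e:GNZ}), a bounded set $B$ contains exactly $n$ points with probability at
most $\PP(Y\cap B=\emptyset)(K|B|)^n/n!$. Hence
\begin{equation}
\label{e:bounds}
\rho(\eta)=\E\lambda(\eta;Y)\le K^{\#\eta},\qquad
\PP(Y\cap B=\emptyset)\geq e^{-K|B|}.
\end{equation}
Note that $g(\{x,y\})$ vanishes exactly where $\gamma(\{x,y\})$ does. The
correlation functions therefore reveal the class of the process and the value of
$h$.

For a pairwise interaction, set
\[
V(x)=\prod_{y\in Y}\gamma(x,y),\qquad Z(\eta)=\E\prod_{x\in\eta}V(x).
\]
Then (\ref{e:bounds}) gives
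\begin{equation}
\label{e:cavity}
\rho(\eta)=\Gamma(\eta)Z(\eta)\prod_{x\in\eta}\beta(x),\qquad
g(\eta)=\frac{\Gamma(\eta)Z(\eta)}{\prod_{x\in\eta}Z(x)} .
\end{equation}
When two processes $Y$ and $Y'$ are compared, primes mark the quantities that belong
to $Y'$.

\section{Uniqueness theorems}
\label{S:unique}

\subsection{Soft core processes}

Points that interact with nothing can be added or removed without effect on the
correlation functions. Likewise, one may exchange points that act on all others in
the same way. We show that there is no other freedom.

\begin{definition}
The {\em profile} of $y\in S$ is the function $\Phi(y)=\phi(\cdot,y)\in L^1(S)$. We
write $\Phi(Y)$ for the point process on $L^1(S)\setminus\{0\}$ formed by the
non-zero profiles of the points of $Y$, counted with multiplicity.
\end{definition}

\begin{thm}
\label{T:soft}
Two soft core processes $Y$ and $Y'$ have the same correlation functions if and only
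if $\phi=\phi'$ almost everywhere and $\Phi(Y)$ has the same distribution as
$\Phi(Y')$.
\end{thm}

Appendix~\ref{A:soft} contains the proof. The potential is found from the growth of
$\log g(\eta)$ in $\#\eta$. The correlation functions then give the distribution of
the random field $V$, and an induction on its moments gives the intensity.

\begin{cor}
\label{C:soft}
Let $Y$ and $Y'$ be univariate soft core processes with the same correlation
functions. If $\phi$ is translation invariant and not almost everywhere zero, then
$\phi=\phi'$, $\beta=\beta'$, and $Y$ and $Y'$ have the same distribution.
\end{cor}

\begin{proof}
A non-zero integrable function has no non-zero period. Hence $\Phi$ is injective and
never zero. An injective Borel map between Polish spaces has a Borel inverse on its
range, so $Y$ is a measurable function of $\Phi(Y)$. Now apply
Theorem~\ref{T:soft} and note that $\beta(x)=\lambda(x)/Z(x)$.
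\end{proof}

\subsection{Hard core processes}

With a hard core, $g(\eta)$ vanishes as soon as $\eta$ is crowded, so growth in
$\#\eta$ is of no use. Instead, we evaluate $g$ on packings that leave room for at
most one further point.

\begin{thm}
\label{T:hard}
Let $Y$ and $Y'$ be hard core processes with the same correlation functions. Assume
that
\begin{itemize}
\item[(i)] both interactions are pairwise, or $\gamma=\gamma'$;
\item[(ii)] $\gamma$ is translation invariant, or the correlation functions are.
\end{itemize}
Then $Y$ and $Y'$ have the same distribution.
\end{thm}

See Appendix~\ref{A:hard} for the proof.

\section{Intensity-reweighted stationarity}
\label{S:IRMS}

The correlation functions of $Y$ are translation invariant precisely when, for every
$a\in\R^d$, they coincide with those of $Y+a$. The translate is a Gibbs process of
the same class, so Section~\ref{S:unique} applies.

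\subsection{Univariate point processes}

\begin{thm}
\label{T:IRMS}
Let $Y$ be a univariate soft core or hard core process that is IRMS.
\begin{itemize}
\item[a)] If its interaction is pairwise, then $Y$ is Poisson or stationary.
\item[b)] If $Y$ is a hard core process with a translation invariant interaction of
any order, then $Y$ is stationary.
\end{itemize}
\end{thm}

\begin{proof}
For hard core processes, both claims follow from Theorem~\ref{T:hard} with $Y'=Y+a$.
For a soft core process, Theorem~\ref{T:soft} shows that, for every $a$,
$\phi(x+a,y+a)=\phi(x,y)$ almost everywhere. By Fubini's theorem, $\phi$ has a
translation invariant version. If this version is zero, then $\lambda(x;Y)=\beta(x)$
and $Y$ is Poisson. Otherwise, Corollary~\ref{C:soft} shows that $Y+a$ is
distributed as $Y$.
\end{proof}

Part a) allows the interaction to depend on location. Therefore no choice of trend
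and pair potential within Definition~\ref{D:classes} makes a non-Poisson process
both inhomogeneous and IRMS.

The two parts cannot be merged. Thin a stationary hard core process inside a bounded
set only. Integrating out the deleted points multiplies $\Gamma$ by a positive
bounded factor that depends only on the points within distance $R$ of that set. The
result is an inhomogeneous IRMS hard core process, whose interaction is neither
pairwise nor translation invariant.

\subsection{Multivariate point processes}

Let $\M=\{1,\dots,k\}$ and let $\nu$ be counting measure. Consider a soft core
process whose potential is symmetric in the locations, that is,
\begin{equation}
\label{e:sym}
\phi((z,i),(z',j))=\phi((z',i),(z,j)).
\end{equation}
If $\phi$ is translation invariant, it is of the form $\phi_{ij}(z-z')$ with even
functions $\phi_{ij}$. In that case, call type $j$ {\em free} if $\phi_{ij}=0$ for
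all $i$, and call types $j$ and $l$ {\em equivalent} if $\phi_{ij}=\phi_{il}$ for all
$i$. The {\em reduced process} is obtained by deleting the points of free type and
replacing every other mark by its equivalence class.

\begin{thm}
\label{T:multi}
Let $Y$ be a multivariate soft core process that satisfies (\ref{e:sym}) and
$\inf\lambda>0$. Then $Y$ is IRMS if and only if $\phi$ is translation invariant and
the reduced process is stationary. In this case, $Y$ is the superposition of an
independent marking of the reduced process and an independent Poisson process.
\end{thm}

\begin{proof}
As before, IRMS forces $\phi$ to be translation invariant, so assume that it is.
Suppose that $\Phi(z,j)=\Phi(z',l)\neq0$. Then for some $i$ the non-zero integrable
function $\phi_{ij}(\cdot-z)=\phi_{il}(\cdot-z')$ is symmetric about both $z$ and
$z'$. It thus has period $2(z-z')$, whence $z=z'$, and $j$ and $l$ are equivalent.
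Consequently, $\Phi(Y)$ and the reduced process determine each other measurably. The
first claim now follows from Theorem~\ref{T:soft} with $Y'=Y+a$.

The factor $\Gamma(\eta)Z(\eta)$ in (\ref{e:cavity}) depends only on the locations
and classes of the points of $\eta$ that are not free. Give each point of the
reduced process at $z$, independently, a type $j$ from its class with probability
proportional to $\beta(z,j)$. Add independent Poisson processes with intensities
$\beta(\cdot,j)$ for the free types. The resulting product densities are those in
(\ref{e:cavity}), and they determine the distribution.
\end{proof}

Thus independent marking and independence, the two hypotheses studied in
\cite[Section~4]{CronieLieshout}, account for all the inhomogeneity in this class. If
no type is free and no two types are equivalent, IRMS is the same as stationarity.

When hard and soft cores are mixed, there are further examples. The following one
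has a hierarchical structure in the spirit of \cite{Hogmander}. Let $Y_1$ be a
stationary Gibbs process with constant trend $b$ whose only interaction is a hard
core at distance $2R$. Given $Y_1$, let $Y_2$ be Poisson with intensity $\beta_2$
outside the balls $B(z,R)$, $z\in Y_1$, and zero inside them. Here $\beta_2$ is any
trend bounded away from zero. Being a thinning of a stationary process, $(Y_1,Y_2)$
is IRMS. Since the balls are disjoint, it is also a pairwise interaction process. It
has hard core distance $R$ between the types, and its trend for type $1$ is
$b\exp(\int_{B(z,R)}\beta_2)$. So Theorem~\ref{T:multi} does not extend to
potentials that may be infinite.

\subsection{Orders two and three}

Theorem~\ref{T:IRMS} uses correlation functions of all orders. For the planar
Strauss process, two of them are enough. This is the univariate process in $\R^2$
with $\gamma(x,y)=\gamma_0\in[0,1)$ for $\|x-y\|\le R$ and $\gamma(x,y)=1$ otherwise.

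By (\ref{e:bounds}), for fixed $\#\eta$ the function $Z(\eta)$ is bounded away from
zero and Lipschitz in each point. Hence $\tilde g(\eta)=Z(\eta)/\prod_{x\in\eta}Z(x)$
is continuous. It equals $g$ on sets whose interpoint distances exceed $R$, so $g$
also determines it on limits of such sets. Fix a unit vector $e$, and for $z\in\R^2$
and small $\epsilon>0$ put
\[
x=z-Re,\quad y=z+Re,\quad x_\epsilon=x+\epsilon e,\quad y_\epsilon=y-\epsilon e,
\]
\[
Q_\epsilon(z)=\log\frac{\tilde g(x_\epsilon,y_\epsilon)\,\tilde g(x,y)}
{\tilde g(x_\epsilon,y)\,\tilde g(x,y_\epsilon)} .
\]
Let $L_\epsilon$ be the part of $B(x_\epsilon,R)\cap B(y_\epsilon,R)$ outside
$B(x,R)\cup B(y,R)$. Two discs of radius $R$ that overlap to a small depth $t$ meet
in an area asymptotic to $\frac43R^{1/2}t^{3/2}$. Therefore
$|L_\epsilon|\sim\frac83(\sqrt2-1)R^{1/2}\epsilon^{3/2}$, and $L_\epsilon$ shrinks to
$z$.

\begin{prop}
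\label{P:formula}
For a planar Strauss process with any trend, in $L^1_{\rm loc}$ as a function of
$z$,
\begin{equation}
\label{e:formula}
\lim_{\epsilon\downarrow0}\frac{Q_\epsilon(z)}{(1-\gamma_0)^2|L_\epsilon|}
=\beta(z)\frac{Z(x,z,y)}{Z(x,y)}
=\lambda(z)\frac{\tilde g(x,z,y)}{\tilde g(x,y)} .
\end{equation}
\end{prop}

\begin{proof}
All error terms below are uniform in $z$. The one-point factors cancel in
$Q_\epsilon$, and the four remaining values of $Z$ differ by $O(\epsilon)$. A Taylor
expansion of the logarithm gives
\[
Z(x,y)\,Q_\epsilon(z)
=\E\left[(V(x_\epsilon)-V(x))(V(y_\epsilon)-V(y))\right]+O(\epsilon^2).
\]
The first factor vanishes unless $Y$ has a point in the symmetric difference $E_1$ of
$B(x_\epsilon,R)$ and $B(x,R)$. Define $E_2$ similarly for $y$. These sets have area
$O(\epsilon)$ and intersect in $L_\epsilon$. Let $N=\#(Y\cap(E_1\cup E_2))$. If
$N\le1$, the product under the expectation equals
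\[
(1-\gamma_0)^2\,V(x)V(y)\,\#(Y\cap L_\epsilon).
\]
If $N\geq2$, both expressions are at most $N(N-1)$ in absolute value, and
$\E N(N-1)=O(\epsilon^2)$. By (\ref{e:GNZ}),
\[
Z(x,y)\,Q_\epsilon(z)
=(1-\gamma_0)^2\int_{L_\epsilon}\beta(u)Z(x,u,y)\,du+O(\epsilon^2).
\]
Divide by $|L_\epsilon|$. Since $Z$ is Lipschitz and the averages of $\beta$ over
$L_\epsilon$ converge to $\beta$ in $L^1_{\rm loc}$, the first equality follows. The
second is (\ref{e:cavity}).
\end{proof}

\begin{thm}
\label{T:Strauss}
Let $Y$ be a planar Strauss process that is SOIRS.
\begin{itemize}
\item[a)] If $\xi_3$ is translation invariant too, the intensity is constant.
\item[b)] The trend coincides almost everywhere with a Lipschitz function.
\item[c)] If $b:=(1-\gamma_0)\pi R^2\sup\beta<1/2$, the trend is constant.
\end{itemize}
\end{thm}

\begin{proof}
Under SOIRS, $Q_\epsilon$ does not depend on $z$. Hence (\ref{e:formula}) is almost
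everywhere equal to a constant $c>0$. The last expression in (\ref{e:formula}) gives
a), and the middle one gives b).

For c), consider measurable $w:\R^2\to[0,1]$ that equal one outside a bounded set,
and put
\[
G(w)=\E\prod_{u\in Y}w(u),\qquad
Z_w(z)=\frac{1}{G(w)}\,\E\Big[V(z)\prod_{u\in Y}w(u)\Big]\le1 .
\]
With $f=1-\gamma(\cdot,z)$ and $w_t=w(1-tf)$, we have $Z_w(z)=G(w_1)/G(w_0)$.
Differentiating $\log G(w_t)$ and using (\ref{e:GNZ}), we obtain
\begin{equation}
\label{e:recursion}
-\log Z_w(z)=\int_0^1\int_{\R^2}w(u)f(u)\beta(u)Z_{w_t}(u)\,du\,dt\ \in[0,b].
\end{equation}
Let $Y'$ be a translate of $Y$, and set
\[
\Delta=\|\log\beta-\log\beta'\|_\infty,\qquad
M=\sup_{w,z}|\log Z_w(z)-\log Z'_w(z)|\le b .
\]
For $w=\gamma(\cdot,x)\gamma(\cdot,y)$, equation (\ref{e:formula}) states that
$\beta(z)Z_w(z)=c=\beta'(z)Z'_w(z)$. Hence $\Delta\le M$. On the other hand,
$|\beta Z_{w_t}-\beta'Z'_{w_t}|\le(\Delta+M)\sup\beta$ almost everywhere, so
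(\ref{e:recursion}) yields $M\le b(\Delta+M)\le2bM$. If $b<1/2$, then $M=\Delta=0$.
As the translation was arbitrary, $\beta$ is constant.
\end{proof}

By part b), a Strauss process whose trend jumps between regions is not SOIRS at any
activity.

\section{Statistical inference}
\label{S:inference}

Suppose that each point $x$ of a process $X$ is detected, independently, with an
unknown probability $p(x)\in(0,1]$. Write $X_p$ for the detected points. The Poisson,
Cox and determinantal classes are closed under this operation, so $p$ cannot be
identified within any of them. For pairwise interaction processes it can.

\begin{thm}
\label{T:thin}
Let $X$ and $X'$ be univariate soft core or hard core processes with pairwise
interactions. Assume that $\gamma$ is translation invariant and not almost
everywhere one. If $X_p$ and $X'_{p'}$ have the same distribution, then so do $X$ and
$X'$, and almost everywhere
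\[
p=p',\qquad\beta=\beta',\qquad\gamma=\gamma' .
\]
\end{thm}

\begin{proof}
Thinning preserves the correlation functions. Hence those of $X$ and $X'$ agree, and
the two processes belong to the same class. By Corollary~\ref{C:soft} or
Theorem~\ref{T:hard}, they have the same distribution. Comparing the intensities of
the thinnings gives $p=p'$. In the soft core case, the remaining claims are part of
Corollary~\ref{C:soft}. In the hard core case, (\ref{e:GNZ}) shows that the
distribution determines $\lambda(x;X)$ for almost all $x$, almost surely. On the
event that $B(x,R)$ contains no points of $X$, this equals $\beta(x)$. On the event
that it contains a single point $y$, it equals $\beta(x)\gamma(x,y)$.
\end{proof}

Both $p$ and $\beta$ are arbitrary functions here. Variation in the environment can
therefore be told apart from variation in sampling effort, and the expected number
of undetected points in any region is identifiable. Taking $p'\equiv1$, we also see
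that no non-trivial thinning of $X$ is a pairwise interaction process of either
class.

For planar Strauss processes the identification is explicit. The location and the
ratio of the jump of the pair correlation function give $R$ and $\gamma_0$. Next,
(\ref{e:formula}) gives the intensity $\lambda$ of $X$ in terms of $\xi_2$ and
$\xi_3$. Finally, $p$ is the observed intensity divided by $\lambda$.

If $X$ is stationary and ergodic and $p$ is constant, then $X_p$ is ergodic. By the
ergodic theorem, almost every realisation of $X_p$ on $\R^d$ determines its
distribution, and hence, by Theorem~\ref{T:thin}, the triple $(p,\beta,\gamma)$.

\section{Summary}
\label{S:summary}

We showed that, for soft core and hard core pairwise interaction processes, the
correlation functions leave no room to choose the intensity, apart from
non-interacting and interchangeable points. Inhomogeneous models of this kind are
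therefore not IRMS, except through independent marking and Poisson components. In
return, they permit the separation of abundance from detection.

Several questions are not settled here. Theorem~\ref{T:Strauss} does not exclude
SOIRS for Lipschitz trends with $b\geq1/2$. We have not treated non-integrable soft
core potentials, nor higher order interactions without a hard core, such as the
area-interaction model. Finally, Theorem~\ref{T:thin} concerns identifiability only.
The rate at which $p$ can be estimated from a bounded window remains to be found.

\appendix
\appendixpage

\section{Proof of Theorem~\ref{T:soft}}
\label{A:soft}

Let $U=-\log V=\sum_{y\in Y}\phi(\cdot,y)$. Since $\lambda\le\beta$, there is a
constant $C$, common to both processes, with $\E U(x)\le C$ for all $x$. We regard $U$
and $V$ as random elements of $L^1_{\rm loc}(S)$. Jensen's inequality gives
\begin{equation}
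\label{e:Jensen}
e^{-C\#\eta}\le Z(\eta)\le1 .
\end{equation}

Suppose first that $\phi=\phi'$ and that $\Phi(Y)$ is distributed as $\Phi(Y')$. As
$U$ is the sum of the profiles, it is distributed as $U'$. Hence $Z=Z'$ almost
everywhere, and $g=g'$ by (\ref{e:cavity}). From now on, assume that $g=g'$.

\medskip\noindent{\em Step 1: the potential.}
By (\ref{e:cavity}) and (\ref{e:Jensen}), for almost all $\eta$,
\[
\Big|\sum_{\{x,y\}\subseteq\eta}(\phi-\phi')(x,y)\Big|\le2C\,\#\eta .
\]
Apply this to $\{x_1,\dots,x_n\}$, to $\{y_1,\dots,y_n\}$ and to their union. Almost
everywhere,
\begin{equation}
\label{e:bipartite}
\Big|\sum_{i,j=1}^n(\phi-\phi')(x_i,y_j)\Big|\le8Cn .
\end{equation}
Suppose that $\phi-\phi'>\epsilon>0$ on a set $E\subseteq B\times B$ of positive
measure, where $B$ is bounded. Let the $x_i$ and $y_j$ be independent and uniform on
$B$. By two applications of Jensen's inequality, all $n^2$ pairs $(x_i,y_j)$ lie in
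$E$ with probability at least $(|E|/|B|^2)^{n^2}>0$. This contradicts
(\ref{e:bipartite}) for large $n$. By symmetry, $\phi=\phi'$ almost everywhere. A
change on a null set does not affect (\ref{e:GNZ}), so we may take $\phi=\phi'$.

\medskip\noindent{\em Step 2: the field $U$.}
Put $c(x)=Z(x)/Z'(x)$, which is bounded away from zero and infinity. By
(\ref{e:cavity}),
\[
\E\prod_{x\in\eta}V(x)=\E\prod_{x\in\eta}c(x)V'(x)
\]
for almost all $\eta$. Call $f\geq0$ a test function if it is measurable, bounded and
has bounded support. Integrating against test functions, we see that the bounded
random variables $\int fV$ have the same joint moments as the variables $\int fcV'$.
Hence $V$ is distributed as $cV'$, and $U$ as $U'-\log c$.

For a test function $f$, the function $\varphi_f(y)=\int f(x)\phi(x,y)\,dx$ is bounded
and integrable, and
\[
T_f:=\int fU=\sum_{y\in Y}\varphi_f(y).
\]
Given $\epsilon>0$, choose a bounded set $B$ with
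$K\int_{S\setminus B}\varphi_f<\epsilon$. The event $\{Y\cap B=\emptyset\}$ has
positive probability. By (\ref{e:GNZ}), the conditional mean of $T_f$ given this event
is less than $\epsilon$. Thus the essential infimum of $T_f$ is zero, and so is that
of $T'_f$. Since $T_f$ is distributed as $T'_f-\int f\log c$, we have
$\int f\log c=0$ for all $f$. Therefore $c=1$ and $U$ is distributed as $U'$. In
particular, the function $\kappa=\Gamma Z\le1$ is the same for both processes.

\medskip\noindent{\em Step 3: an induction.}
Let $f_1,\dots,f_k$ be test functions, $k\geq1$, and write $\varphi_i=\varphi_{f_i}$.
We claim that for almost all $\eta$ of any cardinality, including zero,
\begin{equation}
\label{e:claim}
\int_S\varphi_1(u)\cdots\varphi_k(u)\,(\beta-\beta')(u)\,\kappa(\eta\cup\{u\})\,du=0 .
\end{equation}
Expand $T_{f_1}\cdots T_{f_k}$ according to which points coincide and apply
(\ref{e:GNZ}). This gives
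\begin{align}
\label{e:moments}
&\Gamma(\eta)\,\E\Big[T_{f_1}\cdots T_{f_k}\prod_{x\in\eta}V(x)\Big]\\
&\qquad=\sum_\pi\int\kappa(\eta\cup\{u_P:P\in\pi\})
\prod_{P\in\pi}\Big(\beta(u_P)\prod_{i\in P}\varphi_i(u_P)\Big)du_P,\nonumber
\end{align}
where $\pi$ runs through the partitions of $\{1,\dots,k\}$. All integrals converge
absolutely. By Step~2, the left hand side is the same for $Y$ and $Y'$ for almost all
$\eta$.

For $k=1$, this is (\ref{e:claim}). Suppose that the claim holds for fewer than $k$
functions. If $\pi$ has at least two blocks, each block $P$ has fewer than $k$
elements. We may then replace $\beta(u_P)$ by $\beta'(u_P)$, one block at a time, by
using the claim with the other variables adjoined to $\eta$. So all these terms of
(\ref{e:moments}) are the same for $Y$ and $Y'$. The term with a single block must
then be the same too, which proves (\ref{e:claim}).

\medskip\noindent{\em Step 4: the profiles.}
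Now let $f_1,f_2,\dots$ be the indicator functions of a countable $\pi$-system of
bounded sets that covers $S$ and generates its Borel sets. The corresponding
$\varphi_1,\varphi_2,\dots$ separate profiles, and therefore generate the same
$\sigma$-algebra $\mathcal P$ on $S$ as $\Phi$. For almost all $\eta$ and every $j$,
the finite signed measure
\[
\varphi_j(u)\,(\beta-\beta')(u)\,\kappa(\eta\cup\{u\})\,du
\]
annihilates all polynomials in the bounded functions $\varphi_i$, by (\ref{e:claim}).
By the monotone class theorem, it vanishes on $\mathcal P$.

The sets $S_J=\{\varphi_1+\cdots+\varphi_J>1/J\}$ have finite measure and increase to
$\{\Phi\neq0\}$. Let $\psi:S\to[0,1]$ be $\mathcal P$-measurable and vanish outside
some $S_J$. Then $\psi$ is the product of $\varphi_1+\cdots+\varphi_J$ and a bounded
$\mathcal P$-measurable function, so
\[
\int\psi(u)\,(\beta-\beta')(u)\,\kappa(\eta\cup\{u\})\,du=0
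\]
for almost all $\eta$. Recall that $\rho(\eta)=\kappa(\eta)\prod_{x\in\eta}\beta(x)$.
In each term of (\ref{e:GF}), we may thus replace $\beta$ by $\beta'$ one variable at
a time. Hence
\[
\E\prod_{y\in Y}(1-\psi(y))=\E\prod_{y\in Y'}(1-\psi(y))
\]
for all such $\psi$. In other words, $\Phi(Y)$ and $\Phi(Y')$ have the same generating
functional, and therefore the same distribution. \qed

\section{Proof of Theorem~\ref{T:hard}}
\label{A:hard}

The two processes have the same $h$. Let $R$ be the larger of their ranges, and put
$W=B(0,2h+R)$. Call a finite set {\em separated} if all its interpoint distances
exceed $h$. Say that it {\em covers} $A$ if every point of $A$ is at distance strictly
less than $h$ from it. Being separated, and covering a compact set, are preserved by
small displacements of the points.

\begin{lemma}
\label{L:packing}
There is a separated set $\eta^*$ that covers $W\setminus\{0\}$, has no point of norm
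less than $h$, and contains three points $p_1,p_2,p_3$ of norm $h$. Moreover, for some
$t\in(0,1)$ and every non-empty $T\subseteq\{1,2,3\}$, replacing $p_i$ by $(1-t)p_i$
for $i\in T$ yields a separated set that covers $W$.
\end{lemma}

\begin{proof}
Let $\eta_1$ be a separated subset of the sphere $\{\|x\|=h\}$ of the largest possible
cardinality. It has at least three points, because $d\geq2$. It covers the sphere.
Indeed, if a point $u$ of the sphere were not covered, we could move the points of
$\eta_1$ at distance exactly $h$ from $u$ slightly away from $u$ along the sphere, and
then add $u$. If $p\in\eta_1$ covers $u$, then by convexity it covers $su$ for
$0<s\le1$. Hence $\eta_1$ covers $B(0,h)\setminus\{0\}$.

Next, let $\eta_2$ be a subset of $\{h<\|x\|<2h+R+1\}$ of the largest possible
cardinality such that $\eta^*=\eta_1\cup\eta_2$ is separated. Suppose that some
$u\in W$ with $\|u\|>h$ is not covered. Multiply the points of $\eta_2\cup\{u\}$ by a
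factor slightly greater than one. This strictly increases their mutual distances and
their distances to the points of $\eta_1$, which contradicts maximality. So $\eta^*$
covers $W\setminus\{0\}$.

Choose $p_1,p_2,p_3\in\eta_1$. For small $t$, the modified sets are separated and cover
the compact set $\{v\in W:\|v\|\geq h/2\}$. For $\|v\|\le h/2$,
\[
\|v-(1-t)p_i\|^2-\|v-p_i\|^2=2t\,v\cdot p_i-t(2-t)h^2\le-t(1-t)h^2<0 .
\]
Hence the non-zero points of $B(0,h/2)$ stay covered, and the origin becomes covered.
\end{proof}

Fix $\delta\in(0,h/2)$. Write a configuration close to $\eta^*$ as
$\eta=\zeta\cup\{x_1,x_2,x_3\}$, with $x_i$ close to $p_i$. Given points $x_i'$ close
to $(1-t)p_i$, let $\eta^T$ be obtained by replacing $x_i$ by $x_i'$ for $i\in T$. Put
\[
A(\eta)=\{v\in W:\|v-x\|>h\mbox{ for all }x\in\eta\}.
\]
By Lemma~\ref{L:packing}, there are non-empty open sets $O$ of configurations $\eta$
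and $O'$ of triples $(x_1',x_2',x_3')$ for which the following holds:
\begin{itemize}
\item all $x_i$ and $x_i'$ lie in $B(0,2h)$, and all eight sets $\eta^T$ are separated;
\item $\eta^T$ covers $W$ whenever $T\neq\emptyset$;
\item $A(\eta)$ is a neighbourhood of the origin and is contained in $B(0,\delta)$.
\end{itemize}
Indeed, we may take for $O$ the configurations sufficiently close to $\eta^*$ whose
points all have norm greater than $h$. Define
\[
I(\eta)=\int_{A(\eta)}\lambda(v;\eta)\,dv,\qquad
C(\zeta)=\frac{\E\left[\1\{Y\cap W=\emptyset\}\lambda(\zeta;Y)\right]}
{\lambda(\zeta;\emptyset)} .
\]
Note that $C(\zeta)>0$ by (\ref{e:bounds}). We claim that, for $T\neq\emptyset$ and
$v\in A(\eta)$,
\begin{align}
\rho(\eta^T)&=C(\zeta)\,\lambda(\eta^T;\emptyset),\label{e:closed}\\
\rho(\eta\cup\{v\})&=C(\zeta)\,\lambda(\eta;\emptyset)\,\lambda(v;\eta),\label{e:filled}\\
\rho(\eta)&=C(\zeta)\,\lambda(\eta;\emptyset)\,(1+I(\eta)).\label{e:open}
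\end{align}
Recall that $\rho(\cdot)=\E\lambda(\cdot\,;Y)$. In the first two cases,
$\lambda(\cdot\,;Y)$ vanishes unless $Y\cap W=\emptyset$. On that event, no point of
$Y$ lies within distance $R$ of $x_i$, $x_i'$ or $v$. Adding first $\zeta$ and then the
other points gives (\ref{e:closed}) and (\ref{e:filled}). In the third case,
$\lambda(\eta;Y)$ vanishes unless $Y\cap W$ is empty or is a single point of $A(\eta)$,
since the diameter of $A(\eta)$ is less than $h$. The first event contributes
$C(\zeta)\lambda(\eta;\emptyset)$. By (\ref{e:GNZ}), the second contributes the
integral of (\ref{e:filled}) over $A(\eta)$. This proves (\ref{e:open}).

Now form an alternating product, in which $C(\zeta)$ and all factors that depend on a
single point cancel:
\begin{equation}
\label{e:alternating}
\prod_{T\subseteq\{1,2,3\}}g(\eta^T)^{(-1)^{\#T}}
=(1+I(\eta))\prod_{T\subseteq\{1,2,3\}}\Gamma(\eta^T)^{(-1)^{\#T}} .
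\end{equation}
For a pairwise interaction, the last product equals one, because each pair misses at
least one of the three indices. Under assumption (i), it is therefore the same for $Y$
and $Y'$. Hence $I(\eta)=I'(\eta)$ for almost all $\eta\in O$. By (\ref{e:filled}) and
(\ref{e:open}),
\begin{equation}
\label{e:pocket}
\lambda(v)\,g(\eta\cup\{v\})=\frac{g(\eta)}{1+I(\eta)}\,\lambda(v;\eta),
\qquad v\in A(\eta).
\end{equation}
The integral of the right hand side over $A(\eta)$ is $g(\eta)I(\eta)/(1+I(\eta))$,
which is the same for both processes. The whole argument may be translated by any
$a\in\R^d$. By Fubini's theorem, we can thus fix $\eta\in O$ such that, for almost all
$a$,
\begin{equation}
\label{e:zero}
\int_{A(\eta)+a}(\lambda-\lambda')(v)\,g((\eta+a)\cup\{v\})\,dv=0 .
\end{equation}

We rewrite (\ref{e:zero}) as a convolution equation. By (\ref{e:bounds}), the ratio
$\lambda/\beta$ is bounded away from zero and infinity, so $g$ is bounded on sets of a
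given cardinality. If the correlation functions are translation invariant, we use a
translation invariant version of $g$ in (\ref{e:zero}) and put
\[
\theta=\lambda-\lambda',\qquad k(v)=g(\eta\cup\{v\})\,\1\{v\in A(\eta)\}.
\]
If $\gamma$ is translation invariant, we use (\ref{e:pocket}) and put
\[
\theta=\frac{\beta}{\lambda}(\lambda-\lambda'),\qquad
k(v)=\frac{\lambda(v;\eta)}{\beta(v)}\,\1\{v\in A(\eta)\}.
\]
In either case, $\theta$ is bounded and does not depend on $\delta$, and
$\int\theta(a+v)k(v)\,dv=0$ for almost all $a$. The kernel $k$ is non-negative, bounded
and supported in $B(0,\delta)$, and it has positive integral for almost every choice of
$\eta$. After normalisation, these convolutions converge to $\theta$ in
$L^1_{\rm loc}$ as $\delta\downarrow0$. Hence $\theta=0$, that is, $\lambda=\lambda'$
almost everywhere. Since $g=g'$, all product densities agree, and by (\ref{e:GF}) so do
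the distributions. \qed

\end{document}
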